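\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\loss}{loss}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}

\title{Optimal bounds in the structure theorem for strong immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Wollan proved that a graph with no strong immersion of a fixed graph $F$ has a path-like structure around each highly edge-connected set of vertices. Their bounds on the connectivity and on the width are superexponential in the maximum degree of $F$. We prove the theorem with all parameters of order $|V(F)|+|E(F)|$, and with $O(|V(F)|)$ exceptional vertices. For every simple graph $F$, this is best possible up to an absolute constant factor.
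\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite, and loops and parallel edges are allowed unless the graph is said to be simple. An \emph{immersion} of a graph $F$ in a graph $G$ sends the vertices of $F$ to distinct \emph{branch vertices} of $G$, and the edges of $F$ to pairwise edge-disjoint paths between the corresponding branch vertices. A loop is sent to a cycle through its branch vertex. The immersion is \emph{strong} if the image of each edge avoids all branch vertices other than those of its ends. Nothing changes if we allow the images to be connected subgraphs containing such paths and cycles.

The graphs with no immersion of $K_t$ were described by DeVos, McDonald, Mohar and Scheide~\cite{DMMS} and by Wollan~\cite{Wol}. They decompose along edge cuts of size less than $t^2$ into pieces with at most $t$ vertices of degree at least $t^2$. Strong immersions have a further obstruction, since a path with many parallel edges is highly edge-connected and has no strong immersion of a triangle. Marx and Wollan~\cite{MW} showed that every highly edge-connected graph excluding a strong clique immersion resembles such a path. Dvo\v{r}\'ak and Wollan~\cite{DW} extended this to highly edge-connected sets in arbitrary graphs, and deduced a global structure theorem. A variant for excluded walls was later found by Diestel, Jacobs, Knappe and Wollan~\cite{DJKW}.

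We use the terminology of~\cite{DW}. A set $W\subseteq V(G)$ is \emph{$w$-edge-connected} if any two of its vertices are joined by $w$ edge-disjoint paths in $G$. A \emph{path-like decomposition} of $G$ with respect to $X\subseteq V(G)$ consists of an ordering $x_1,\dots,x_r$ of $X$ and of disjoint, possibly empty \emph{bags} $B_0,\dots,B_r$ with union $V(G)\setminus X$. Its \emph{$x_i$-cut} consists of the edges between
\[
\{x_1,\dots,x_{i-1}\}\cup B_0\cup\dots\cup B_{i-1}
\quad\text{and}\quad
\{x_{i+1},\dots,x_r\}\cup B_i\cup\dots\cup B_r,
\]
and its \emph{width} is the largest size of such a cut. A set $Z$ is \emph{$p$-bounded} if $|Z\cap X|$ and the number of bags meeting $Z$ add up to at most $p$. The set $W$ is \emph{$(a,w,p)$-linear} if for some $A\subseteq W$ with $|A|\le a$, the graph $G-A$ has a path-like decomposition with respect to $W\setminus A$ of width less than $w$, in which the neighborhood of each vertex of $A$ is $p$-bounded. We shorten $(\alpha,\alpha,\alpha)$-linear to \emph{$\alpha$-linear}.

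Call a triple $(a,w,p)$ of positive integers \emph{valid for $F$} if, in every graph with no strong immersion of $F$, every $w$-edge-connected set is $(a,w,p)$-linear. Let $\alpha(F)$ be the least $\alpha$ for which $(\alpha,\alpha,\alpha)$ is valid. The main theorem of~\cite{DW} says that $\alpha(F)$ exists. Its proof relies on a theorem of Dvo\v{r}\'ak and Klimo\v{s}ov\'a~\cite{DK}, and for a graph $F$ with $n$ vertices, $m$ edges and maximum degree $\Delta\ge3$ it gives
\[
\alpha(F)=O\bigl(mn^5d(\Delta)^4\bigr),\qquad d(\Delta)=(2\Delta+1)^{8\Delta+4}\Delta^2(\Delta+1).
\]
For $K_t$ this bound is $t^{\Theta(t)}$. We are not aware of any later improvement. Our main result determines the order of $\alpha(F)$ for all simple graphs.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every graph $F$ with $n\ge1$ vertices and $m$ edges satisfies $\alpha(F)\le C(n+m)$. If $F$ is simple, then also $\alpha(F)\ge (n+m)/11-1$.
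\end{theorem}

In particular $\alpha(K_t)=\Theta(t^2)$, the same order as for immersions that need not be strong. We prove more precisely that $(Cn,C(n+m),C(n+m))$ is valid. For cliques, no entry of this triple can be lowered by more than a constant factor while the other two are kept. The constant is very large: the proof gives only $C<10^{98}$. Thus the bound $a=4n$ obtained in~\cite{DW}, with far larger $w$, has a better constant than our bound on $a$.

The proof does not use the theorem of~\cite{DK}, and has two main ingredients. The first says that if a weighted graph is far from having maximum degree two, then a constant fraction of its vertices can be removed while cuts are preserved up to a constant factor. This allows us to cover $W$ by $O(n)$ paths whose consecutive vertices are highly connected. The second is a minimum-cost flow whose demands, chosen by a fixed point argument, sit where the flow fails to follow these paths. If the total demand is large, the first ingredient produces $F$. If it is small, the dual potentials give the decomposition.

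Section~\ref{sec:struct} contains the resulting global structure theorem. Weighted graphs are treated in Section~\ref{sec:weighted}, the upper bound is proved in Section~\ref{sec:proof}, and the lower bounds in Section~\ref{sec:lower}.

We close with some notation. A \emph{weighted graph} is a simple graph with positive edge weights $\omega$; in an ordinary graph each edge has weight one. A function applied to a set means the sum over that set. We write $\delta(X)$ for the set of edges with exactly one end in $X$, and $\omega(v)$ for $\omega(\delta(\{v\}))$. For vertex sets $R$ and $X$, which may intersect, $\rho_R(X)$ is the total weight of the edges with one end in $X$ and the other outside $X\cup R$.

\section{The global structure theorem}\label{sec:struct}

A \emph{tree-cut decomposition} of $G$ consists of a tree $T$ and disjoint, possibly empty sets $X_t$, $t\in V(T)$, with union $V(G)$. Every edge of $T$ splits $V(G)$ in two and so determines an edge cut of $G$. The largest size of these cuts is the \emph{adhesion}. To form the \emph{torso} at $t$, for each component of $T-t$ we identify the union of its sets to a single vertex and delete the loops at this vertex. A graph is \emph{$\alpha$-basic} if its vertices of degree at least $\alpha$ form an $\alpha$-linear set.

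\begin{theorem}\label{thm:global}
Let $F$ have $n\ge1$ vertices and $m$ edges, and let $\alpha=C(n+m)$. Every graph $G$ with no strong immersion of $F$ has a tree-cut decomposition of adhesion less than $\alpha$ whose torsos are all $\alpha$-basic.
\end{theorem}

\begin{proof}[Proof (assuming Theorem~\ref{thm:main})]
This is the deduction of~\cite[Section~2]{DW}, which keeps the value of $\alpha$. We use induction on $|E(G)|$. If the vertices of degree at least $\alpha$ form an $\alpha$-edge-connected set, a one-vertex tree suffices. Otherwise, two of them are separated by fewer than $\alpha$ edges; take a minimum cut between these two. Form $G_1$ and $G_2$ by identifying one side or the other to a new vertex and deleting the loops at it. Both graphs have fewer edges than $G$, and by Menger's theorem both are strongly immersed in $G$. Hence both have the required decomposition. Add an edge between the two tree vertices whose sets contain the new vertices, and remove the new vertices from these sets. The torsos do not change, and the adhesion stays below $\alpha$.
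\end{proof}

\section{Removing vertices from weighted graphs}\label{sec:weighted}

A connected simple graph of minimum degree three has a spanning tree in which a constant fraction of the vertices are leaves; see Kleitman and West~\cite{KW}. We need a weighted analogue that controls all cuts.

We start with a selection lemma for operators, proved by the upper barrier method of Batson, Spielman and Srivastava~\cite{BSS}. Youssef~\cite{You1,You2} used that method to select columns and blocks of higher rank. What matters here is that the selected sum has norm below one, although the individual traces may exceed one.

\begin{lemma}\label{lem:select}
Let $0<\eta<1$, and let $A_1,\dots,A_h$ be positive semidefinite operators on a Euclidean space such that $\sum_i A_i\preceq 2I$, and $\|A_i\|\le1-\eta$ and $\tr A_i\le1/\eta$ for all $i$. Then $\sum_{i\in S}A_i\preceq(1-\eta/4)I$ for some set $S$ of at least $\eta^3h/800$ indices.
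\end{lemma}

\begin{proof}
Let $s=\lfloor\eta^3h/400\rfloor$. If $s=0$, any single index will do. Otherwise it is enough to find $s$ indices. Put $\sigma=100/(\eta h)$ and $u_j=1-\eta/2+j\sigma$, so that $1/2\le u_j\le1-\eta/4$ for $0\le j\le s$. For $0\preceq B\prec uI$, let
\[
\Phi(u,B)=\tr\bigl(B(uI-B)^{-1}\bigr)=\tr\bigl(u(uI-B)^{-1}-I\bigr).
\]
We show by induction on $j\le s$ that some sum $B$ of operators with $j$ distinct indices satisfies $B\prec u_jI$ and $\Phi(u_j,B)\le16j/\eta^2$. For $j=0$ take $B=0$.

Suppose $B$ has been found for some $j<s$. Let $u=u_{j+1}$, $Q=(uI-B)^{-1}$ and $P=BQ$, so that $Q=(I+P)/u$. Every eigenvalue $\beta$ of $B$ lies in $[0,1]$, and hence
$\frac{\beta}{u_j-\beta}-\frac{\beta}{u-\beta}\ge\sigma\bigl(\frac{\beta}{u-\beta}\bigr)^2$. Therefore
\begin{equation}\label{eq:shift}
\tr P+\sigma\tr P^2\le\Phi(u_j,B)\le 16j/\eta^2\le\eta h/25 .
\end{equation}
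As $\sum_iA_i\preceq2I$, at most $h/3$ indices satisfy $\tr(A_iP)>6\tr P/h$, and the same holds with $P^2$ in place of $P$. Since $j<h/3$, some operator $A$ with an unused index has
\[
\tr(AP)\le 6\tr P/h\le\eta/4
\qquad\text{and}\qquad
\tr(AP^2)\le6\tr P^2/h .
\]
Then $\|A^{1/2}QA^{1/2}\|\le(1-3\eta/4)/(1-\eta/2)\le1-\eta/4$. Consequently $B+A\prec uI$, and the Woodbury identity gives
\[
(uI-B-A)^{-1}=Q+QA^{1/2}\bigl(I-A^{1/2}QA^{1/2}\bigr)^{-1}A^{1/2}Q\preceq Q+\tfrac4\eta\, QAQ .
\]
Using $(I+P)^2\preceq2I+2P^2$ and $u\ge1/2$, we obtain
\[
\Phi(u,B+A)\le\tr P+\tfrac{16}{\eta}\bigl(\tr A+\tr(AP^2)\bigr)\le\tr P+\sigma\tr P^2+16/\eta^2 .
\]
By~\eqref{eq:shift}, this is at most $16(j+1)/\eta^2$.
\end{proof}

For a subgraph $J$ of a weighted graph, let $\loss_J(v)$ be the weight of the edges at $v$ that are not in $J$, divided by $\omega(v)$. From now on we fix
\[
\eta=1/108000\qquad\text{and}\qquad\gamma=\eta^4/1600 .
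\]

\begin{theorem}\label{thm:remove}
Let $H$ be a connected weighted graph with $N\ge2$ vertices. Suppose that $\sum_v\loss_J(v)\ge N/900$ for every subgraph $J$ of maximum degree at most two. Then there is a set $S$ of at least $\gamma N$ vertices with the following property. For all $R\subseteq S$ and $Y\subseteq V(H)$, there is a set $Y'$ with $Y\subseteq Y'\subseteq Y\cup R$ and
\[
\rho_R(Y)\ge\gamma\,\omega(\delta(Y')).
\]
\end{theorem}

\begin{proof}
We work in the space of real functions on $V(H)$ modulo constants, with the Euclidean norm given by
\[
\|g\|^2=\sum_{uv\in E(H)}\omega(uv)\,(g(u)-g(v))^2 .
\]
Its dimension is $N-1$. Orient the edges arbitrarily. For $e=uv$, define $y_e$ by $\langle y_e,g\rangle=\sqrt{\omega(e)}\,(g(u)-g(v))$, and let $p_e=\|y_e\|^2$. Since $\sum_ey_ey_e^*=I$, we have $p_e\le1$ and $\sum_f\langle y_e,y_f\rangle^2=p_e$. (These are the usual transfer current identities, and $p_e$ is the probability that $e$ lies in a weighted random spanning tree~\cite{BP}.) The Cauchy--Schwarz inequality for $y_e$ and the indicator $1_v$ gives
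\begin{equation}\label{eq:lev}
p_e\ge\omega(e)/\omega(v)\quad\text{whenever $v$ is an end of $e$.}
\end{equation}

Let $M_v=\sum_{e\ni v}y_ey_e^*$. Then $0\preceq M_v\preceq I$ and $\sum_vM_v=2I$. Also $M_v1_v=1_v$, because $1_v$ is orthogonal to $y_e$ when $e$ is not incident with $v$. Let $A_v$ be $M_v$ minus the orthogonal projection onto $1_v$. Thus $0\preceq A_v\preceq M_v$ and $\sum_v\tr A_v=N-2$. Put
\[
\mu_v=\|A_v\|,\qquad \xi_v=\tr A_v-\mu_v\ge0,\qquad L=\sum_v(1-\mu_v)=2+\sum_v\xi_v .
\]

\begin{claim}\label{cl:L}
$L\ge3\eta N$.
\end{claim}
\begin{proof}
Distinct edges share at most one end, so
\[
\sum_v\tr M_v^2=\sum_v\sum_{e,f\ni v}\langle y_e,y_f\rangle^2\le\sum_ep_e+\sum_ep_e^2 .
\]
Moreover $\sum_v\tr M_v=2\sum_ep_e$, and $\tr(M_v-M_v^2)=\tr(A_v-A_v^2)\le1-\mu_v+\xi_v$. It follows that $\sum_ep_e(1-p_e)\le2L$.

Let each vertex $v$ mark two incident edges with the largest values of $p_e$ (or its only edge), and let $\sigma_v$ be the sum of $p_e$ over its other edges. If $p_e\le3/4$ for all these other edges, then $\sigma_v\le4\sum_{e\ni v}p_e(1-p_e)$. If not, three edges at $v$ have $p_e>3/4$. Since $\sum_{e\ni v}p_e=\tr M_v\le2+\xi_v$, in that case $\xi_v>1/4$ and $\sigma_v\le\xi_v+1/2\le3\xi_v$. Summing over $v$ gives $\sum_v\sigma_v\le16L+3L$.

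The edges marked by both ends form a subgraph $J$ of maximum degree at most two. By~\eqref{eq:lev},
\[
N/900\le\sum_v\loss_J(v)\le2\sum_{e\notin E(J)}p_e\le2\sum_v\sigma_v\le38L .\qedhere
\]
\end{proof}

By Claim~\ref{cl:L}, at least $2\eta N$ vertices have $\mu_v\le1-\eta$. At most $\eta N$ vertices have $\tr A_v>1/\eta$. Hence Lemma~\ref{lem:select} gives a set $S_0$ of at least $\eta^4N/800$ vertices with $\sum_{v\in S_0}A_v\preceq(1-\eta/4)I$. Take a cut of $H$ of maximum weight, and let $S$ be the larger of the two parts into which it divides $S_0$. Then $|S|\ge\gamma N$, and each $v\in S$ sends weight at least $\omega(v)/2$ to $V(H)\setminus S$.

Let $R\subseteq S$ and $Y$ be given. Replacing $R$ by $R\setminus Y$, we may assume they are disjoint. Among the functions equal to $1$ on $Y$ and to $0$ outside $Y\cup R$, let $g$ have the least norm. For $v\in R$ we have $\langle g,1_v\rangle=0$, and so $\langle g,M_vg\rangle=\langle g,A_vg\rangle$. The edges with no end in $R$ contribute exactly $\rho_R(Y)$ to $\|g\|^2$. Thus
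\[
\|g\|^2\le\rho_R(Y)+\sum_{v\in R}\langle g,A_vg\rangle\le\rho_R(Y)+(1-\eta/4)\|g\|^2,
\]
that is, $\|g\|^2\le4\rho_R(Y)/\eta$.

Let $Y'=\{v:g(v)\ge2/3\}$. Call an edge \emph{steep} if the values of $g$ at its ends differ by at least $1/3$. The steep edges have weight at most $9\|g\|^2$. An edge of $\delta(Y')$ that is not steep has an end $v$ with $1/3<g(v)<2/3$. Such a vertex $v$ lies in $S$, and all its edges to $V(H)\setminus S$ are steep. So the sum of $\omega(v)$ over these vertices is at most $18\|g\|^2$. Altogether $\omega(\delta(Y'))\le27\|g\|^2\le108\rho_R(Y)/\eta$, which suffices as $\gamma\le\eta/108$.
\end{proof}

\section{Proof of the upper bound}\label{sec:proof}

Set
\[
C_1=\lceil4/\gamma\rceil,\qquad C_2=8C_1+14,\qquad K=\lceil29/\gamma^2\rceil,\qquad C=3KC_1C_2 .
\]
Increasing an entry of a valid triple keeps it valid, so the following statement implies the upper bound of Theorem~\ref{thm:main}.

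\begin{theorem}\label{thm:strong}
If $F$ has $n\ge1$ vertices and $m$ edges, then $(Cn,C(n+m),C(n+m))$ is valid for $F$.
\end{theorem}

As in~\cite{DK,DW,MW}, we find $F$ by immersing a star with parallel edges. We use a fractional form of such stars. Let $z$ be a vertex of a graph or a weighted graph, let $S$ be a set of other vertices, and let $b:S\to[0,\infty)$. A \emph{fan} with \emph{center} $z$, \emph{rays} $S$ and \emph{demands} $b$ is a finite family of walks with non-negative weights such that
\begin{itemize}
\item each walk starts at $z$ and ends at its first visit to $S$;
\item the walks ending at $s\in S$ have total weight $b(s)$;
\item the \emph{load} of each edge, that is, the total weight of its traversals, is at most the weight of the edge.
\end{itemize}
The \emph{value} of the fan is $b(S)$. Replace each edge by two opposite arcs, delete the arcs whose tail is in $S$, and apply the max-flow min-cut theorem. This shows that the fan exists if and only if
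\begin{equation}\label{eq:cut}
\rho_S(X)\ge b(X\cap S)\quad\text{for every vertex set $X$ with $z\notin X$.}
\end{equation}
In an ordinary graph with integer demands, the fan can then be chosen to consist of edge-disjoint paths of weight one.

Let $W\subseteq V(G)$ and let $\lambda$ be a positive integer. A sequence of distinct vertices of $W$ is a \emph{$\lambda$-chain} if any two consecutive ones are joined by $\lambda$ edge-disjoint paths with no internal vertex in $W$. These are the paths of the auxiliary graph used in~\cite{DK,DW}. The sequence is a \emph{$\lambda$-thick path} if any two consecutive vertices are joined by at least $\lambda$ parallel edges.

Our first lemma covers $W$ by chains, apart from a set $R$ that is not needed for connectivity. Many chains are used only if $R$ is large.

\begin{lemma}\label{lem:chains}
Let $W$ be a non-empty $C_1\lambda$-edge-connected set in a graph $G$. There is a proper subset $R$ of $W$ such that
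\begin{enumerate}[\rm(a)]
\item $W\setminus R$ can be partitioned into at most $C_1(|R|+1)$ $\lambda$-chains, and
\item any two vertices of $W$ are joined by $\lambda$ edge-disjoint paths with no internal vertex in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the splitting theorem of Lov\'asz~\cite{Lov} (see also Mader~\cite{Mad}). It states that if $x$ is a vertex of a loopless graph with all degrees even, then the edges at $x$ can be paired so that replacing each pair $ux,xv$ by an edge $uv$ preserves the edge-connectivity between any two other vertices. Double every edge of $G$ and apply this to each vertex outside $W$, always deleting loops. We obtain a graph on $W$ whose edges represent edge-disjoint trails in the doubled graph with no internal vertex in $W$. Let $H$ be the weighted graph on $W$ in which $\omega(uv)$ is half the number of these edges between $u$ and $v$. Every cut of $H$ with two non-empty sides has weight at least $\Lambda=C_1\lambda$.

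Partition $W$ into the least possible number $q$ of paths of $H$ all of whose edges have weight at least $\Lambda/4$; one-vertex paths are allowed. By Menger's theorem, these paths are $\lambda$-chains. If $q=1$, take $R=\emptyset$. Assume that $q\ge2$.

In each of the paths with at least three vertices, contract the internal vertices to a single \emph{middle} vertex. Merge parallel edges by adding their weights, and then lower every weight above $\Lambda$ to $\Lambda$. Call the result $H'$, and call its vertices \emph{nodes}; we regard them as subsets of $W$. There are between $q$ and $3q$ nodes, and the cuts of $H'$ still have weight at least $\Lambda$.

We check the hypothesis of Theorem~\ref{thm:remove} for $H'$. Let $J$ have maximum degree at most two. Call one of our paths \emph{good} if each of its nodes has $\loss_J\le1/100$. At such a node, the edges outside $J$ have total weight at most $2\Lambda/99<\Lambda/40$. Hence the edges of a good path lie in $J$. At most two edges of $J$ leave the path, and they leave from its ends. The other leaving edges have total weight at most $3\Lambda/40$, so some leaving edge of $J$ has weight at least $\Lambda/4$. By the minimality of $q$, its other end is a middle node, and the path of that node is therefore not good. A middle node is reached in this way at most twice. So at least $q/3$ paths are not good, and $\sum_v\loss_J(v)\ge q/300\ge|V(H')|/900$.

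Let $S$ be the set given by Theorem~\ref{thm:remove}. It meets at least $\gamma q/3$ of the paths. Form $S'$ by choosing one node of $S$ on each of these paths except one, and form $R$ by choosing one vertex from each node of $S'$. Then $R\ne W$ and $q\le3(|R|+1)/\gamma$. Deleting $R$ from the paths leaves at most $q+|R|$ subpaths, which we call \emph{pieces}. This proves (a).

\begin{claim}\label{cl:rho}
If $\emptyset\ne Y\subseteq W$ and $Y\cup R\ne W$, then $\rho_R(Y)\ge\lambda$ in $H$.
\end{claim}
\begin{proof}
We may assume that no edge of our paths joins $Y$ to $W\setminus(Y\cup R)$. Then each piece is contained in $Y$ or disjoint from $Y$. Each piece contains an end of its path, which is a node outside $S'$, and each node outside $S'$ lies within a piece.

Let $Y^*$ be the set of nodes contained in $Y$. It is non-empty: either $Y$ contains a piece, or $Y\subseteq R$ and each vertex of $Y$ forms a path by itself. Some piece is disjoint from $Y$, so some node lies outside $Y^*\cup S'$. All such nodes are disjoint from $Y\cup R$. Therefore $\rho_R(Y)$ is at least $\rho_{S'}(Y^*)$, computed in $H'$. By the choice of $S$, this is at least $\gamma\Lambda\ge\lambda$.
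\end{proof}

Let $u\in W$ and $v\in W\setminus R$ be distinct, and consider a cut $\delta(X)$ of $G-(R\setminus\{u\})$ with $u\in X$ and $v\notin X$. By Claim~\ref{cl:rho} for $Y=X\cap W$, at least $2\lambda$ of the trails cross this cut, so it has at least $\lambda$ edges. This proves (b) for $u$ and $v$. If $u,v\in R$, then in $G-(R\setminus\{u,v\})$ both are $\lambda$-edge-connected to a vertex of $W\setminus R$, and hence to each other.
\end{proof}

The next lemma is the main step. It arranges a small number of thick paths into a single decomposition, unless there is a large fan.

\begin{lemma}\label{lem:order}
Let $k>0$ be real, and let $t\ge1$ and $\lambda>Kkt$ be integers. Let $W$ be a non-empty $\lambda$-edge-connected set in a graph $G$, partitioned into at most $t$ $\lambda$-thick paths. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item There is a fan of value at least $kt$, with center and rays in $W$, whose demands are all at most $k$.
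\item There is a set $A\subseteq W$ with $|A|\le3Kt$ such that $G-A$ has a path-like decomposition with respect to $W\setminus A$ of width less than $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $W$ as $v_1,v_2,\dots$ by writing the thick paths one after another. When they exist, $v^-$ and $v^+$ denote the predecessor and successor of $v$ on its thick path. Let $z=v_1$ and $f=Kkt$. Put $\ell(v_i)=10^i$, and $\ell(u)=0$ for $u\notin W$. The \emph{cost} of a path starting at $z$ is the sum of $\ell$ over all its vertices except the last.

Let $\BB$ be the polytope of functions $b:W\to[0,k]$ with $b(z)=0$ and $b(W)\le f$. For $b\in\BB$, let $\FF(b)$ consist of the non-negative weightings of the paths from $z$ to $W\setminus\{z\}$ in which the paths ending at each $v$ have weight $b(v)$, and each edge has load at most one in each direction. This set is non-empty, since for each $v$ we can give weight $b(v)/\lambda$ to each of $\lambda$ edge-disjoint paths. The cost of a weighting is the weighted sum of the costs of its paths. For a weighting $\varphi$, let $\tau_\varphi(v)$ be the weight of the paths that contain $v^-$, $v$ and $v^+$, with $v$ somewhere between the other two. If $v$ is an end of its thick path, let $\tau_\varphi(v)=0$.

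\begin{claim}\label{cl:fixed}
There are $b\in\BB$ and $\varphi\in\FF(b)$ such that $\varphi$ has minimum cost in $\FF(b)$, and $b$ maximizes $\sum_vb'(v)\,(k/2-\tau_\varphi(v))$ over all $b'\in\BB$.
\end{claim}
\begin{proof}
The union $\FF$ of the sets $\FF(b)$ is a polytope. Assign to $(\varphi,b)\in\FF\times\BB$ the set of pairs $(\varphi',b')$ in which $\varphi'$ has minimum cost in $\FF(b)$ and $b'$ maximizes the above sum. This set is non-empty and convex. The assignment has a closed graph, because $\tau_\varphi$ is linear in $\varphi$, and the minimum cost in $\FF(b)$ is a continuous, piecewise linear function of $b$. Kakutani's theorem~\cite{Kak} states that such an assignment on a compact convex set has a point that belongs to its own image.
\end{proof}

Fix $b$ and $\varphi$ as in the claim, and write $\tau=\tau_\varphi$. We show that (ii) holds if $b(W)<f$, and that (i) holds if $b(W)=f$.

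\medskip
\noindent\emph{Case 1: $b(W)<f$.}
By the maximality of $b$, every $v\ne z$ with $\tau(v)=0$ has $b(v)=k$. Hence $A_0=\{v\in W:\tau(v)=0\}$ has at most $Kt$ elements.

Replace each edge by two opposite arcs of capacity one, and give the arc $uv$ the cost $\ell(u)$. As the costs are non-negative, $\varphi$ induces a minimum-cost flow in this network. By linear programming duality, there is a function $\pi:V(G)\to\mathbb{R}$ such that an arc $uv$ carries no flow if $\pi(v)<\pi(u)+\ell(u)$, and is saturated if $\pi(v)>\pi(u)+\ell(u)$. Associate with each vertex the interval
\[
I(u)=[\pi(u),\pi(u)+\ell(u)].
\]
Along a path of positive weight, each interval ends no later than the next one begins.

Say that an edge $uv$ \emph{jumps} a real number $\theta$ if $I(u)\subseteq(-\infty,\theta)$ and $I(v)\subseteq(\theta,\infty)$. Such an edge is saturated from $u$ to $v$, and a path of positive weight uses at most one edge jumping $\theta$. Therefore
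\begin{equation}\label{eq:jump}
\text{for every $\theta$, at most $f<\lambda$ edges jump $\theta$.}
\end{equation}
In particular, consecutive vertices of a thick path have intersecting intervals. So if $\tau(v)>0$, then one of $I(v^-)$ and $I(v^+)$ ends exactly where $I(v)$ begins, and the other begins exactly where $I(v)$ ends.

A \emph{run} is a maximal non-empty sequence $v_i,v_{i+1},\dots,v_j$ disjoint from $A_0$. There are at most $Kt$ runs, and we order them by their indices. By the previous paragraph, the intervals of a run $Q$ are laid end to end, all in the same direction. Let $I(Q)$ be their union, and let $I^*(Q)$ be the interval with the same midpoint and three times the length. By the choice of $\ell$, the interval $I^*(Q)$ is shorter than $I(v)$ for every vertex $v$ of a later run.

Let $A_1$ consist of the vertices $v$ of runs such that $I(v)$ meets $I^*(Q)$ for some earlier run $Q$. Charge $v$ to the last such $Q$. Suppose that $v'\in Q'$ and $v''\in Q''$ are both charged to $Q$, where $Q'$ is earlier than $Q''$. Then $I^*(Q)$ meets $I(Q')$ and is shorter than it, so $I^*(Q)\subseteq I^*(Q')$. Thus $I(v'')$ meets $I^*(Q')$, and $v''$ would not have been charged to $Q$. So all vertices charged to $Q$ lie in one run. There are at most two of them, since $I^*(Q)$ is too short to meet three intervals of that run. Hence $A=A_0\cup A_1$ has at most $3Kt$ elements.

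The intervals of the vertices of $W\setminus A$ have pairwise disjoint interiors. Order these vertices as $x_1,\dots,x_r$ from left to right. Choose $\theta_i$ in the interior of $I(x_i)$ and distinct from all values of $\pi$, and let $\theta_0=-\infty$ and $\theta_{r+1}=\infty$. Put
\[
B_i=\{u\in V(G)\setminus W:\theta_i<\pi(u)<\theta_{i+1}\}.
\]
Every edge of the $x_i$-cut jumps $\theta_i$, so (ii) follows from~\eqref{eq:jump}.

\medskip
\noindent\emph{Case 2: $b(W)=f$.}
From each thick path, repeatedly cut off the shortest initial segment on which $b$ sums to at least $2k$, for as long as possible. Call these segments \emph{blocks}, and let $U$ be the set of their last vertices. A block has at least two vertices, and $b$ sums to less than $3k$ on it. The remainder of each thick path has sum less than $2k$. Hence
\[
|U|\ge(K-2)t/3\ge9t/\gamma^2 .
\]
Each $v\in U$ has $b(v)>0$, and so $\tau(v)\le k/2$ by the maximality of $b$.

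Discard the paths of $\varphi$ that do not end in a block. Extend each of the others along its block to the last vertex of the block, dividing its weight evenly among $\lambda$ parallel routes. Then truncate each resulting walk at its first visit to that last vertex. These walks put load at most $3$ on each edge, and the walks ending at $v\in U$ have weight between $2k$ and $3k$. Let $o(v)$ be the weight of the walks that visit $v\in U$ and end elsewhere. Such a walk visits $v$ only once, because its extension lies in another block.

Suppose first that $U'=\{v\in U:o(v)\le k\}$ has at least $|U|/2$ elements. The walks that end in $U'$ and do not meet $U'$ earlier have weight at least $2k|U'|-k|U'|$. Dividing their weights by $3$ gives a fan with demands at most $k$ and value at least $k|U|/6\ge kt$.

We may therefore assume that the set $U''$ of vertices $v\in U$ for which $o(v)>k$ and $v^+$ exists has at least $|U|/2-t\ge|U|/4$ elements. Let
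\[
Z=\{z\}\cup U\cup\{v^-,v^+:v\in U''\},
\]
so that $|U|\le|Z|\le4|U|$. We define a weighted graph $H$ on $Z$. Cut every walk at its visits to $Z$, and let each resulting segment with distinct ends $x$ and $y$ contribute its weight to $\omega(xy)$. In addition, for every $v\in U''$, increase both $\omega(vv^-)$ and $\omega(vv^+)$ by $o(v)$. No pair is increased twice, and $o(v)\le f<\lambda$, so the added weight can be spread over parallel edges with load at most one. Thus the edges of $H$ are represented by weighted walks in $G$ that have no internal vertex in $Z$ and put load at most $4$ on each edge.

\begin{claim}\label{cl:loss}
If $v\in U''$ and $J\subseteq H$ has maximum degree at most two, then $\loss_J(v)\ge1/14$.
\end{claim}
\begin{proof}
We have $\omega(v)\le2o(v)+3k+2o(v)\le7o(v)$. If $vv^-$ or $vv^+$ is not in $J$, we are done. So assume that these are the two edges of $J$ at $v$.

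Consider a walk counted by $o(v)$, and let $x$ and $y$ be the vertices of $Z$ it visits just before and just after $v$. Its extension lies in another block. Hence the extension contains neither $v^-$ nor $v$, and it can contain $v^+$ only as its first vertex. So if $x,y\in\{v^-,v^+\}$, then all three visits belong to the original path of $\varphi$. In that case $x\ne y$, and the path is counted by $\tau(v)$. The edges at $v$ outside $J$ therefore have weight at least $o(v)-k/2\ge o(v)/2$.
\end{proof}

Let $Y\subseteq Z\setminus\{z\}$. The walks ending in $Y\cap U$ contribute at least $2k|Y\cap U|$ to $\omega(\delta(Y))$. All but at most $3|Y\cap U|$ vertices of $Y$ have the form $v^-$ or $v^+$ with $v\in U''\setminus Y$, and each of these contributes added weight at least $k$. Hence
\begin{equation}\label{eq:expand}
\omega(\delta(Y))\ge k|Y|/2 .
\end{equation}
In particular, $H$ is connected. By Claim~\ref{cl:loss}, the sum of the losses is always at least $|U''|/14\ge|Z|/224$. So Theorem~\ref{thm:remove} applies; let $S$ be the set it gives, with $z$ removed. Then $|S|\ge\gamma|U|-1\ge8t/\gamma$. Applying~\eqref{eq:expand} to the set $Y'$ of that theorem, we get $\rho_S(Y)\ge\gamma k|Y|/2$ for all $Y\subseteq Z\setminus\{z\}$. By~\eqref{eq:cut}, $H$ has a fan with center $z$, rays $S$ and all demands $\gamma k/2$. Substituting the representing walks and dividing by $4$ gives a fan in $G$ with all demands $\gamma k/8$. Its value is at least $kt$, so (i) holds.
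\end{proof}

We next turn a fan with small demands into a fan with prescribed demands. The vertices of $R$ receive the largest ones, and the others are collected along the thick paths.

\begin{lemma}\label{lem:degrees}
Let $d_1\ge\dots\ge d_n$ be positive integers with sum $M$, and let $k=M/n$ and $\lambda\ge4M$. Let $R\subseteq W\subseteq V(G)$ with $|R|<n$. Suppose that $W\setminus R$ is partitioned into at most $C_1(|R|+1)$ $\lambda$-thick paths, and that condition {\rm(b)} of Lemma~\ref{lem:chains} holds. Suppose also that for some $z\in W$, the graph $G-(R\setminus\{z\})$ has a fan with center $z$, rays in $W\setminus R$, demands at most $k$ and value at least $C_2M$. Then $G$ has a fan with center $z$ and $n$ rays in $W$ whose demands are $d_1,\dots,d_n$.
\end{lemma}

\begin{proof}
Let $S$ and $b$ be the rays and demands of the given fan, and write $R'=R\setminus\{z\}=\{r_1,\dots,r_j\}$. Consider the non-negative weightings of paths from $S\cup\{z\}$ to $R'$, with no internal vertex in $R'$, such that weight $4d_i$ ends at $r_i$, weight at most $b(s)$ starts at each $s\in S$, and all loads are at most one. Internal vertices in $S$ are allowed. By (b) and $\lambda\ge4M$, there is such a weighting that uses only paths from $z$. Choose one that minimizes the weighted sum of the lengths.

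If $s\in S$ is an internal vertex of a path of positive weight, then weight exactly $b(s)$ starts at $s$; otherwise we could move some weight to the subpath starting at $s$. The set $S_0$ of the remaining vertices of $S$ therefore has $b(S_0)\ge b(S)-4M$. Let $\beta(s,i)$ be the weight of the paths from $s$ to $r_i$. Maximize $\sum_sb(s)x_s$ over $x\in[0,1]^{S_0}$ subject to
\[
\sum_s\beta(s,i)\,x_s\le2d_i\qquad(1\le i\le j).
\]
The vector with all coordinates $1/2$ is feasible, and an optimal vertex of this polytope has at most $j$ non-integral coordinates. Let $S_1$ be the set of its coordinates equal to $1$. Then $b(S_1)\ge b(S_0)/2-jk\ge b(S)/2-3M$.

Discard the paths starting in $S_1$. Extend those starting in $S\setminus S_1$ back to $z$ along the given fan, add the walks of the given fan that end in $S_1$, and halve all weights. The result is a fan with center $z$ and rays $R'\cup S_1$. Its demands $b'$ satisfy $b'(r_i)\ge d_i$ for $i\le j$, $b'(s)\le k$ for $s\in S_1$, and $b'(S_1)\ge(2C_1+2)M$. Extend $b'$ by zero to the other vertices.

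Now go through the thick paths one by one. For $i=j+1,\dots,n$ in turn, cut off the shortest initial segment $T_i$ of the current path with $b'(T_i)\ge d_i$. Whenever there is none, discard the rest of that path and try the next one. We have $b'(T_i)<d_i+k$, so the segments use less than $2M$ in total. There are at most $C_1(j+2)\le2C_1(j+1)$ thick paths, and less than $d_{j+1}\le M/(j+1)$ is discarded from each. Hence all the segments can be found. Let $r_i\in S_1$ be the last vertex of $T_i$, and let $T=\{r_1,\dots,r_n\}$.

We verify~\eqref{eq:cut} for the rays $T$. Let $z\notin X$. We may assume that $\rho_T(X)<M\le\lambda$. Then $r_i\in X$ with $i>j$ forces $T_i\subseteq X$, since $T_i$ is thick and meets $T$ only in $r_i$. Consequently
\[
\rho_T(X)\ge\rho_{R'\cup S_1}(X)\ge b'(X)\ge\sum_{r_i\in X}d_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $d_1\ge\dots\ge d_n$ be the degrees of $F$, with zeros replaced by ones, and let $M$ be their sum. Thus $n\le M\le2(n+m)$. Put
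\[
k=M/n\ge1,\qquad t=C_2n,\qquad\lambda=KC_2M+1,
\]
and note that $C_1\lambda\le C(n+m)$. Let $G$ have no strong immersion of $F$, and let $W$ be a $C(n+m)$-edge-connected set, which we may assume to be non-empty. Take $R$ and the chains from Lemma~\ref{lem:chains}. Form $G^+$ by adding $\lambda$ parallel edges between any two consecutive vertices of a chain.

An \emph{$F$-fan} is a fan with center and $n$ rays in $W$ whose demands are $d_1,\dots,d_n$.

\begin{claim}\label{cl:nofan}
The graph $G^+$ has no $F$-fan.
\end{claim}
\begin{proof}
Suppose it has one, with rays $T$. If an added edge is counted by $\rho_T(X)$ in $G^+$, then $\rho_T(X)\ge\lambda\ge M$ in $G$, by the definition of a chain. If none is, then $\rho_T(X)$ is the same in both graphs. So~\eqref{eq:cut} holds in $G$, and $G$ has an $F$-fan made of edge-disjoint paths. Use its rays as branch vertices, and give each end of each edge of $F$ its own path to the corresponding ray. The two paths of an edge meet at the center. For a loop, their union has all degrees even, and so contains a cycle through the ray. This gives a strong immersion of $F$ in $G$, a contradiction.
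\end{proof}

If $|R|\ge n$, choose $z\in W\setminus R$ and $r_1,\dots,r_n\in R$, and give weight $d_i/\lambda$ to each of the $\lambda$ paths from $z$ to $r_i$ provided by (b). This is an $F$-fan. Hence $|R|<n$, and there are at most $C_1n\le t$ chains.

Apply Lemma~\ref{lem:order} to the set $W\setminus R$, which is $\lambda$-edge-connected in $G^+-R$ by (b). As $kt=C_2M$, outcome (i) is excluded by Lemma~\ref{lem:degrees} and Claim~\ref{cl:nofan}. Add $R$ to the set given by (ii). We obtain $A\subseteq W$ with $|A|\le n+3Kt\le Cn$, and a path-like decomposition of $G-A$ with respect to $W\setminus A=\{x_1,\dots,x_r\}$ of width less than $\lambda$.

It remains to bound the neighborhoods, for which we adapt the last step of the proof in~\cite{DW}. Keeping the ordering and keeping the width below $\lambda$, choose the bags so that the sum of the sizes of the $x_i$-cuts is minimum, and subject to this $\sum_ii|B_i|$ is maximum. We claim that for $1\le i\le r-1$, every component $D$ of $G[B_i]$ contains a neighbor of $x_i$ or $x_{i+1}$. Suppose not. Let $e_-$ count the edges from $D$ to earlier bags and to $x_1,\dots,x_{i-1}$, and let $e_+$ count the other edges of $G-A$ leaving $D$. Moving $D$ to $B_{i-1}$ changes only the size of the $x_i$-cut, by $e_+-e_-$. Moving it to $B_{i+1}$ changes only the size of the $x_{i+1}$-cut, by $e_--e_+$. The first move contradicts our choice if $e_+<e_-$, and the second does otherwise.

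Suppose that the neighborhood of some $z\in A$ is not $(3C_2M+1)$-bounded. Then it meets at least $3C_2M$ of the sets $\{x_1\},\dots,\{x_r\},B_1,\dots,B_{r-1}$. Each of these gives a path from $z$ to $W\setminus A$: either an edge $zx_i$, or a path to $x_i$ or $x_{i+1}$ with interior in $B_i$. The paths are edge-disjoint, and at most three of them end at any one vertex. So $C_2M$ of them form a fan with all demands equal to one. By Lemma~\ref{lem:degrees}, this contradicts Claim~\ref{cl:nofan}. Since $\lambda$ and $3C_2M+1$ are at most $C(n+m)$, the theorem follows.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Finally, we show that the bounds have the right order. The last example below is a variant of the paths with parallel edges considered in~\cite{DW,MW}.

\begin{theorem}\label{thm:lower}
Let $F$ be a simple graph with $n\ge1$ vertices and $m$ edges, and let $(a,w,p)$ be valid for $F$. Then
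\[
a\ge n-3\qquad\text{and}\qquad3(a+p)\ge m-4(n-1).
\]
If $F=K_n$, then also $w\ge\lfloor(n-1)^2/4\rfloor$.
\end{theorem}

\begin{proof}
In each example, $W$ is the whole vertex set and is $w$-edge-connected. A \emph{thick triangle} consists of three vertices with $w$ edges between any two. The set $A$ must meet every thick triangle, as otherwise the cut at its middle vertex has at least $w$ edges.

For the first inequality we may assume $n\ge4$. The graph on $n-1$ vertices with $w$ edges between any two is too small to contain $F$. At most two of its vertices lie outside $A$, so $a\ge n-3$.

For the second, take a thick triangle $z_1z_2z_3$ and a path $z_1y_0y_1\dots y_{a+p}$ with every edge repeated $w$ times. Join each $z_j$ to each of $y_1,\dots,y_{a+p}$ by one \emph{light} edge. If $z_j\in A$ and $|A|\le a$, then $z_j$ has at least $p+1$ neighbors outside $A$. So the vertex set is not $(a,w,p)$-linear, and the graph contains a strong immersion of $F$. At most $3(n-1)$ edges of $F$ have an end mapped to the triangle. At most $n-1$ join two branch vertices $y_i$ and $y_j$ with no branch vertex between them. The path of any other edge has to pass through the triangle, and so uses a light edge. Hence $m\le4(n-1)+3(a+p)$.

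For the third, place $3(a+1)$ vertices in a row, and join any two at distance one or two by $w$ edges. There are $a+1$ disjoint thick triangles, so the graph contains a strong immersion of $K_n$. A median branch vertex lies between $\lfloor(n-1)^2/4\rfloor$ pairs of other branch vertices. The path of each pair uses one of the at most $w$ edges that pass over it.
\end{proof}

With $a=w=p=\alpha(F)$, Theorem~\ref{thm:lower} gives $n\le\alpha(F)+3$ and
\[
n+m\le5n-4+6\alpha(F)\le11\alpha(F)+11 .
\]
This completes the proof of Theorem~\ref{thm:main}. The same lower bound applies to the parameter $\alpha$ in Theorem~\ref{thm:global}. Indeed, for $w=\alpha$ the examples are $\alpha$-edge-connected, so a tree-cut decomposition of adhesion less than $\alpha$ has all their vertices in a single set $X_t$.

\end{document}
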